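\documentclass[aps,prb,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\expect}[3]{\langle #1|#2|#3\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Charge-Conserving Truncation of Matrix Product States and of the Gutzwiller Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time evolution with a Matrix Product State (MPS) or a Gutzwiller variational wavefunction (GVW) relies on truncations that change the expectation values of conserved charges. The known corrections at fixed link dimension can fail. We prove that every state can be truncated at a link to dimension $m$ while exactly conserving any $k\le 2m$ additive charges, commuting or not, with a squared error of at most $3\epsilon$, where $\epsilon$ is the ordinary discarded weight. The algorithm is explicit and needs no iteration. For arbitrary $k$ the same bound holds with link dimension $\lfloor\sqrt{m^2+k}\rfloor$. This dimension is optimal for all $m$ and $k$, and the factor $3$ is optimal at dimension $m$. Moreover, we prove that the number-conserving iteration of Peotta and Di Ventra for the GVW converges for small time steps, uniformly in the state. Finally, in any spatial dimension, one extra unit of link dimension gives a tensor-network approximation the exact mean particle number while at most doubling its infidelity.
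\end{abstract}
\maketitle

\section{Introduction}
The Gutzwiller variational wavefunction\cite{Gutzwiller,Jaksch} (GVW) and Matrix Product States\cite{Schollwock} (MPSs) are standard descriptions of correlated lattice systems. Both can be evolved with the Time-Dependent Density Matrix Renormalization Group\cite{Vidal,WhiteFeiguin,Daley} (TDMRG), which alternates two-site gates with truncations. A conserved charge can be built into the tensors when the state has a sharp value of it.\cite{Singh} This is not the case for a superfluid GVW, or for the three components of a nonzero total spin. Each truncation then shifts expectation values that should be constant.

Peotta and Di Ventra\cite{PDV} proposed to constrain the mean particle number during the truncation. They gave an iteration for the GVW, observed that it converges, and left the proof open. Since then, the one-site time-dependent variational principle\cite{Haegeman} has made it possible to avoid truncation, at the price of projecting the dynamics on a fixed manifold. Conservative truncations have also been found for density operators\cite{DMT,Anand} and kinetic equations.\cite{GuoQiu} There the conserved quantities are linear in the truncated object, whereas for a wavefunction they are quadratic. Recent work on optimal truncation of wavefunctions\cite{Harrow,JohnstonLi} treats other error measures, without such constraints. The closest result is that of Ghadimi \textit{et al.},\cite{Ghadimi} who restore one or several expectation values, the energy included, by adjusting the center tensor of a compressed MPS. Their guarantee is conditional on the solvability of a constraint equation, and they point out that no single-tensor update need exist.

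In this paper, we first show that for additive charges, such as particle numbers, spin components and local densities, a conserving truncation \textit{always} exists with a squared error of at most three times the discarded weight. The bound does not depend on the system size, the Schmidt spectrum, or the norms and variances of the charges. We determine exactly the link dimension that such a guarantee requires. Second, we turn the result into an explicit TDMRG step, and we settle the convergence question of Ref.~\onlinecite{PDV}. Third, we bound the cost of conservation when a whole state is approximated.

To our knowledge, no earlier method for wavefunctions has been shown to conserve charges for every state with an error bounded by a fixed multiple of the discarded weight. Two of our tools are known. One is the canonical purification.\cite{Winter} The other is the rank reduction of Barvinok and Pataki,\cite{Barvinok,Pataki} applied to quantum marginals in Ref.~\onlinecite{Chen}. Rank reduction alone gives no control on the distance from the original state, and supplying that control is our main step.

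Section~\ref{sec1} fixes the notation. The truncation theorem and its optimality are proved in Sec.~\ref{sec2}. Time evolution is the subject of Sec.~\ref{sec3}, and whole states that of Sec.~\ref{sec4}. Section~\ref{conclusions} contains a summary and open questions.

\section{Matrix product states and additive charges}\label{sec1}
We consider $L$ sites, each with a Hilbert space of finite dimension $d$. For bosons the occupations are thus $0,\dots,d-1$. A state of an open chain is an MPS of link dimension $m$ if its Schmidt rank is at most $m$ at every link.\cite{Schollwock} The grand-canonical GVW is the case $m=1$.

Cut the system into two parts $A$ and $B$, and write a normalized state as
\begin{equation}
\ket{\psi}=\sum_{\alpha=1}^{r}s_\alpha\ket{u_\alpha}\ket{v_\alpha},\qquad s_1\ge\dots\ge s_r>0 .
\end{equation}
The usual truncation keeps the first $m\ge1$ terms. Its \textit{discarded weight}
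\begin{equation}
\epsilon=\sum_{\alpha>m}s_\alpha^2
\end{equation}
is the least squared distance from $\psi$ to a vector of Schmidt rank at most $m$.\cite{EckartYoung}

An \textit{additive charge} is a Hermitian operator of the form $\hat Q=\hat Q^A\otimes 1+1\otimes\hat Q^B$. A sum of one-site operators is additive for every cut. Given additive charges $\hat Q_1,\dots,\hat Q_k$ with $k\ge1$, which need not commute, we call a state $\phi$ \textit{conserving} if it is normalized and
\begin{equation}
\expect{\phi}{\hat Q_l}{\phi}=q_l\equiv\expect{\psi}{\hat Q_l}{\psi},\qquad l=1,\dots,k .
\end{equation}

The difficulty is already visible for hard-core bosons in the state
\begin{equation}\label{eq:cat}
\sqrt{1-\epsilon}\,\ket{0\cdots0}+\sqrt{\epsilon}\,\ket{1\cdots1},\qquad \tfrac1L<\epsilon<\tfrac12 ,
\end{equation}
whose mean particle number is $\langle\hat N\rangle=\epsilon L>1$. Truncation to $m=1$ at any link gives the vacuum. Reweighting by a function of the occupations, as in Ref.~\onlinecite{PDV}, leaves the vacuum unchanged. Changing one tensor, as in Ref.~\onlinecite{Ghadimi}, gives at most one particle. We shall instead make use of the discarded Schmidt vectors.

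\section{Conserving truncation as a linear problem}\label{sec2}
Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $\psi$, every $m\ge1$ and any $k$ additive charges there is}

\textit{(a) a conserving state $\phi$ of Schmidt rank at most $\lfloor\sqrt{m^2+k}\rfloor$ with $\|\psi-\phi\|^2\le3\epsilon$;}

\textit{(b) a conserving state $\phi$ of Schmidt rank at most $m+\lfloor\sqrt k\rfloor$ with $\|\psi-\phi\|^2\le2\epsilon$.}

\textit{On a chain, neither state has a larger Schmidt rank than $\psi$ at any other link.}
\medskip

For $k\le2m$ the rank in (a) is $m$ itself. In the proof we assume $r>m$, since otherwise $\phi=\psi$ will do.

The first step makes the constraints linear. To an $r\times r$ matrix $X\ge0$ we associate its canonical purification
\begin{equation}\label{eq:X}
\ket{X}=\sum_{\alpha,\beta}(\sqrt X)_{\alpha\beta}\ket{u_\alpha}\ket{v_\beta}.
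\end{equation}
Its Schmidt rank is the rank of $X$ and its squared norm is $\tr X$. Its reduced density matrices in the bases $u_\alpha$ and $v_\alpha$ are $X$ and $X^T$, both linear in $X$. Hence $\ket X/\sqrt{\tr X}$ is conserving if and only if
\begin{equation}\label{eq:lin}
\tr(O_lX)=0,\qquad l=1,\dots,k,
\end{equation}
with the Hermitian matrices
\begin{equation}\label{eq:O}
(O_l)_{\alpha\beta}=\expect{u_\alpha}{\hat Q_l^A}{u_\beta}+\expect{v_\beta}{\hat Q_l^B}{v_\alpha}-q_l\delta_{\alpha\beta}.
\end{equation}
The matrix $X_0=\mathrm{diag}(s_1^2,\dots,s_r^2)$ gives $\psi$ and satisfies Eq.~(\ref{eq:lin}). Since $X_0$ is invertible, $\ket X$ can be obtained from $\psi$ by an operator acting on $A$ alone, and also by one acting on $B$ alone. The former cannot raise the Schmidt rank at a link inside $B$, nor the latter at a link inside $A$. This proves the last sentence of the theorem.

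The second step identifies further linear constraints that keep $\ket X$ close to $\psi$. Let $S=\mathrm{diag}(s_1,\dots,s_m)$ and suppose that
\begin{equation}\label{eq:block}
X=\begin{pmatrix}S^2&F^\dagger\\ F&T\end{pmatrix}\ge0,\qquad w\equiv\tr T\le\epsilon .
\end{equation}
For $y\ge0$ we have $2y-3y^2+y^4=y(y-1)^2(y+2)\ge0$. Applied to the eigenvalues of $\sqrt X/s_\alpha$, this gives
\begin{equation}
s_\alpha\sqrt X\ge\tfrac32X-\tfrac12X^2/s_\alpha^2 .
\end{equation}
For $\alpha\le m$ we have $X_{\alpha\alpha}=s_\alpha^2$ and $(X^2)_{\alpha\alpha}=s_\alpha^4+(F^\dagger F)_{\alpha\alpha}$, so that
\begin{equation}
s_\alpha(\sqrt X)_{\alpha\alpha}\ge s_\alpha^2-\frac{(F^\dagger F)_{\alpha\alpha}}{2s_\alpha^2}.
\end{equation}
The overlap $\braket{\psi}{X}$ is the sum of $s_\alpha(\sqrt X)_{\alpha\alpha}$ over all $\alpha$, and every term is nonnegative. Positivity of $X$ implies the Schur complement inequality $FS^{-2}F^\dagger\le T$. Therefore
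\begin{equation}\label{eq:overlap}
\braket{\psi}{X}\ge1-\epsilon-\tfrac12\tr(FS^{-2}F^\dagger)\ge1-\epsilon-\tfrac w2 .
\end{equation}
Since $\tr X=1-\epsilon+w\le1$, normalization cannot decrease the overlap. For $\ket\phi=\ket X/\sqrt{\tr X}$ we obtain
\begin{equation}\label{eq:err}
\|\psi-\phi\|^2=2-2\braket{\psi}{\phi}\le2\epsilon+w\le3\epsilon ,
\end{equation}
and the bound is $2\epsilon$ if $F=0$. Using $(\tr X)^{-1/2}\ge1+(\epsilon-w)/2$ together with Eq.~(\ref{eq:overlap}) gives also
\begin{equation}\label{eq:fine}
\|\psi-\phi\|^2\le\epsilon+2w+\epsilon^2 .
\end{equation}

The third step lowers the rank, by the argument of Refs.~\onlinecite{Barvinok,Pataki}. Fixing the upper left block and imposing Eq.~(\ref{eq:lin}) amounts to $m^2+k$ real linear equations. Let $X=ZZ^\dagger$ be a solution, where $Z$ has $j$ independent columns. If $j^2>m^2+k$, there is a nonzero Hermitian $j\times j$ matrix $K$ such that $ZKZ^\dagger$ solves the homogeneous equations. Choose its sign so that $\tr ZKZ^\dagger\le0$. Then $K$ has a negative eigenvalue, and we rescale it so that the lowest eigenvalue is $-1$. The matrix $Z(1+K)Z^\dagger\ge0$ is again a solution, with smaller rank and no larger trace.

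Starting from $X_0$ and repeating, we reach a matrix that obeys Eqs.~(\ref{eq:lin}) and (\ref{eq:block}) and has $j^2\le m^2+k$. This proves (a). For (b) we keep $F=0$ and apply the same reduction to $T$ alone. Only $k$ equations remain, so $T$ ends with rank at most $\sqrt k$. The proof is complete.

One may ask whether a different construction could do better. The next theorem rules this out.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $m,k,D\ge1$. Suppose that for all states and all sets of $k$ additive charges there is a conserving state of Schmidt rank at most $D$ with $\|\psi-\phi\|^2\le C\epsilon$, where $C$ may depend on $m$, $k$ and $D$. Then (a) $D\ge\lfloor\sqrt{m^2+k}\rfloor$; (b) $C\ge3$ if $D=m$; (c) $C\ge2$ in all cases.}
\medskip

Clearly $D\ge m$, because a state of rank $m$ has $\epsilon=0$. Let both $A$ and $B$ have the Hilbert space $\mathbb C^m\oplus\mathbb C^p$, and let $\Pi$ project on the second summand. Take
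\begin{equation}\label{eq:example}
\ket\psi=\sqrt{\frac{1-\epsilon}{m}}\sum_{\alpha\le m}\ket{\alpha\alpha}+\sqrt{\frac\epsilon p}\sum_{\alpha>m}\ket{\alpha\alpha},
\end{equation}
with $0<\epsilon<1/(m+1)$. Charges that are not specified below are set to zero.

For (a), suppose that $(D+1)^2\le m^2+k$ and put $p=D+1-m$. The Hermitian matrices on $A$ with vanishing upper left $m\times m$ block form a real space of dimension $(D+1)^2-m^2\le k$. Take a basis of this space as the charges. The reduced density matrix of a conserving state on $A$ is then $\rho\oplus(\epsilon/p)1_p$. If its rank is at most $D$, the block $\rho$ annihilates a unit vector $x\in\mathbb C^m$. Projecting $\psi-\phi$ on $x$ gives $\|\psi-\phi\|^2\ge(1-\epsilon)/m$, which exceeds $C\epsilon$ for small $\epsilon$.

For (b), take $p=1$ and $\hat Q=\Pi\otimes1+1\otimes\Pi$. For $m=1$ this is the particle number of two hard-core sites. Write the coefficient matrix of $\phi$ as $\left(\begin{smallmatrix}M&b\\c^\dagger&z\end{smallmatrix}\right)$, with $z$ a scalar. Conservation reads $\|b\|^2+\|c\|^2+2|z|^2=2\epsilon$. The error bound forces $M\to1_m/\sqrt m$ as $\epsilon\to0$. Rank $m$ then requires $z=c^\dagger M^{-1}b=O(\epsilon)$, and
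\begin{equation}
\|\psi-\phi\|^2\ge\|b\|^2+\|c\|^2+|\sqrt\epsilon-z|^2=3\epsilon+O(\epsilon^{3/2}).
\end{equation}

For (c), take $\hat Q=\Pi\otimes1$. The vector $\hat Q\phi$ has squared norm $\epsilon$ and Schmidt rank at most $D$. Its overlap with the second term of Eq.~(\ref{eq:example}) is therefore at most $\epsilon\sqrt{D/p}$ in modulus. The overlap of $(1-\hat Q)\phi$ with the first term is at most $1-\epsilon$. Thus $\|\psi-\phi\|^2\ge2\epsilon(1-\sqrt{D/p})$, and letting $p\to\infty$ completes the proof.

Additivity cannot be dropped from Theorem 1. A nondegenerate ground state is the only state with its energy, so no truncation that lowers its rank conserves the energy. Every term of the Hamiltonian that does not straddle the cut is, however, an admissible charge.

\section{Charge-conserving time evolution}\label{sec3}
For $k\le2m$ a state with the properties of Theorem 1(a) can be built in one pass over the discarded Schmidt vectors. Let $Y$ be the $r\times m$ matrix whose first $m$ rows form $S$ and whose other rows are zero. Let $e_\beta$ be the standard basis of $\mathbb C^r$. Then
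\begin{equation}\label{eq:start}
X_0=YY^\dagger+\sum_{\beta>m}s_\beta^2\,e_\beta e_\beta^\dagger .
\end{equation}
For $\beta=m+1,\dots,r$ in turn, we delete the term $\beta$ from the sum and replace $Y$ by $Y+e_\beta z^\dagger$, with $z\in\mathbb C^m$. This preserves Eq.~(\ref{eq:lin}) if and only if
\begin{equation}\label{eq:step}
\mathcal Lz=(s_\beta^2-\|z\|^2)\,o .
\end{equation}
Here $o\in\mathbb R^k$ and the real-linear map $\mathcal L:\mathbb C^m\to\mathbb R^k$ are defined, with the current $Y$, by
\begin{equation}
o_l=(O_l)_{\beta\beta},\qquad(\mathcal Lz)_l=2\re\,(e_\beta^\dagger O_lYz).
\end{equation}

Equation~(\ref{eq:step}) always has a solution with $\|z\|\le s_\beta$. If $\mathcal Lc=o$ is solvable, take the solution $c$ of least norm and set
\begin{equation}\label{eq:root}
z=tc,\qquad t=\frac{2s_\beta^2}{1+\sqrt{1+4s_\beta^2\|c\|^2}} .
\end{equation}
Indeed, $t$ is the positive root of $t=s_\beta^2-t^2\|c\|^2$. If $\mathcal Lc=o$ is not solvable, the rank of $\mathcal L$ is at most $k-1<2m$. Its kernel is then nontrivial, and any $z$ in the kernel with $\|z\|=s_\beta$ is a solution.

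After the last step $X=YY^\dagger$ has rank $m$ and obeys Eqs.~(\ref{eq:lin}) and (\ref{eq:block}), with $w$ equal to the sum of the $\|z\|^2$. The singular value decomposition (SVD) $Y=W\Sigma V^\dagger$ gives the new coefficient matrix $\sqrt X=W\Sigma W^\dagger$, which is then normalized. By Eq.~(\ref{eq:err}) the squared error is at most $3\epsilon$.

The factor $3$ is a worst case. If Eq.~(\ref{eq:root}) applies at every step with $\|c\|\le\kappa$, then $\|z\|\le\kappa s_\beta^2$ and $w\le\kappa^2\epsilon^2$. Equation~(\ref{eq:fine}) then bounds the squared error by $\epsilon+(1+2\kappa^2)\epsilon^2$, which is the unconstrained optimum to leading order.

In TDMRG one has $r\le dm$ after a two-site gate. For sums of one-site operators, the matrices $O_l$ follow from block operators that are updated along the sweep in the usual way.\cite{Schollwock} Each $\beta$ costs $O(krm+k^2m)$ operations. The total is $O(kd^3m^3)$ per gate, of the order of $k$ ordinary SVDs. If the charges commute with the gates, their expectation values are exactly constant, for every initial MPS and every time step. By unitarity and the triangle inequality, the distance from the untruncated evolution is at most
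\begin{equation}
\sqrt3\sum_{\rm gates}\sqrt{\epsilon_{\rm gate}}\,,
\end{equation}
where $\epsilon_{\rm gate}$ are the discarded weights met in the run.

In particular, the particle number can be conserved for every $m$, and all three components of the total spin for $m\ge2$. For $m\ge L/2$ the truncations can leave the entire density profile untouched. For a GVW the two sites acted on by a gate factorize from the others, so the algorithm applies on any lattice. With $m=1$ and $k=2$ the truncation then preserves the two site densities separately.

For a GVW with a small time step $\Delta t$ one wants more. To leave the mean-field equations unchanged as $\Delta t\to0$, the correction should be $o(\Delta t)$ in norm, while Theorem 1 guarantees only $O(\sqrt\epsilon)=O(\Delta t)$. We now show that the iteration of Ref.~\onlinecite{PDV} achieves this.

Let $\psi=\hat U\psi_0$, where $\psi_0$ is a normalized two-site product state and the unitary $\hat U$ commutes with $\hat N=\hat n_1+\hat n_2$. Let $\nu$ and $\sigma$ be the mean and the standard deviation of $\hat N$, which are the same in $\psi$ and $\psi_0$. We regard a product state as a pair of rays $\xi=(x,y)$, with the Fubini--Study metric, and define
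\begin{gather}
G(x,y)=\big(\braket{y}{\psi},\braket{x}{\psi}\big),\\
R_\lambda(x,y)=\big((1+\lambda\hat n_1)^{-1}x,\,(1+\lambda\hat n_2)^{-1}y\big).
\end{gather}
Let $\Lambda(\xi)=R_{\lambda(\xi)}\xi$, where $\lambda(\xi)$ is the root nearest to zero of $f(\lambda,\xi)=\langle\hat N\rangle_{R_\lambda\xi}-\nu$. The iteration applies $\Lambda\circ G$ repeatedly to the leading Schmidt pair $\xi_0=(u_1,v_1)$.

\medskip\noindent\textbf{Theorem 3.} \textit{There is $\tau_0>0$ such that for $\|\hat U-1\|\le\tau\le\tau_0$ the iteration is well defined and converges geometrically, with ratio $O(\tau)$, to a fixed point at distance $O(\tau^2\sigma)$ from $\xi_0$. The threshold $\tau_0$ and all implied constants depend only on $d$.}
\medskip

The delicate case is $\sigma\to0$, as in a Mott region, where $\partial_\lambda f$ vanishes like $\sigma^2$. We first show that the violation of the constraint vanishes equally fast.

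Put $\chi=\psi-s_1u_1\otimes v_1$. For small $\tau$ the value $s_1$ is nondegenerate, so $\chi$ is a smooth function of $(\hat U,\psi_0)$. It vanishes identically at $\hat U=1$. By compactness, $\chi$ and its derivatives along the manifold of normalized product states $\psi_0$ are $O(\tau)$. The product unitary $e^{i\theta(\hat N-\nu)}$ commutes with $\hat U$, so applying it to $\psi_0$ applies it to $\chi$. Differentiating in $\theta$, we obtain the second of the bounds
\begin{equation}\label{eq:chi}
\|\chi\|=O(\tau),\qquad\|(\hat N-\nu)\chi\|=O(\tau\sigma).
\end{equation}
If $\sigma=0$, then $\xi_0$ has exactly $\nu$ particles and is already a fixed point. Assume $\sigma>0$.

Let $n_*$ be an integer nearest to $\nu$. Any other integer $n$ has $|n-\nu|\ge1/2$, whence $|n-\nu|\le2(n-\nu)^2$ and $|n-n_*|\le4(n-\nu)^2$. Averaging the last inequality gives $|\nu-n_*|\le4\sigma^2$. Thus, as operators,
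\begin{equation}\label{eq:integer}
|\hat N-\nu|\le4\sigma^2+2(\hat N-\nu)^2 .
\end{equation}
An additive charge has no matrix elements between different Schmidt terms. Equations~(\ref{eq:chi}) and (\ref{eq:integer}) therefore give
\begin{equation}\label{eq:mismatch}
f(0,\xi_0)=-s_1^{-2}\expect{\chi}{(\hat N-\nu)}{\chi}=O(\tau^2\sigma^2).
\end{equation}
By Eqs.~(\ref{eq:chi}) and (\ref{eq:mismatch}), the standard deviation of $\hat N$ in $\xi_0$ is $\sigma[1+O(\tau)]$.

Let $\mathcal B$ be the closed ball of radius $\tau\sigma$ about $\xi_0$. The standard deviation is a Lipschitz function of the state, and $R_\lambda$ changes each occupation probability by a factor $1+O(\lambda)$. Hence there is $\lambda_0>0$, depending only on $d$, such that the standard deviation of $\hat N$ in $R_\lambda\xi$ lies in $[\sigma/2,2\sigma]$ for $\xi\in\mathcal B$, $|\lambda|\le\lambda_0$ and small $\tau$. We choose $\lambda_0$ so small that the slope of $n/(1+\lambda n)$ on $[0,d-1]$ also lies in $[1/2,2]$. In this region, with covariances taken in $R_\lambda\xi$,
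\begin{gather}
-\partial_\lambda f=2\sum_{i=1,2}\mathrm{Cov}\Big(\hat n_i,\frac{\hat n_i}{1+\lambda\hat n_i}\Big)\ge\frac{\sigma^2}{4},\\
\|\partial_\xi f\|=O(\sigma),\qquad\|\partial_\lambda(R_\lambda\xi)\|=O(\sigma).\label{eq:derivs}
\end{gather}
The first bound in Eq.~(\ref{eq:derivs}) holds because the gradient of an expectation value is at most twice the standard deviation. The second holds because the speed of the ray is the standard deviation of $\sum_i\hat n_i/(1+\lambda\hat n_i)$.

It follows that $f(0,\xi)=O(\tau\sigma^2)$ on $\mathcal B$. There is thus a unique root $\lambda(\xi)=O(\tau)$ in $[-\lambda_0,\lambda_0]$, and implicit differentiation gives $\|\partial_\xi\lambda\|=O(1/\sigma)$. By Eq.~(\ref{eq:derivs}) the powers of $\sigma$ cancel in the derivative of $\Lambda$, which has Lipschitz constant $O(1)$ on $\mathcal B$. Moreover $\lambda(\xi_0)=O(\tau^2)$ by Eq.~(\ref{eq:mismatch}), so $\Lambda$ moves $\xi_0$ by $O(\tau^2\sigma)$.

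Finally, the first component of $G(x,y)$ is the ray of $u_1+\braket{y}{\chi}/(s_1\braket{y}{v_1})$, and similarly for the second. Hence $G$ fixes $\xi_0$ and has Lipschitz constant $O(\tau)$ on $\mathcal B$. For small $\tau$ the map $\Lambda\circ G$ is therefore a contraction of $\mathcal B$ with ratio $O(\tau)$, and its image lies within $O(\tau^2\sigma)$ of $\xi_0$. The Banach fixed point theorem completes the proof.

\section{Conserving approximation of a whole state}\label{sec4}
So far we have truncated one link at a time. We now consider tensor-network states with one tensor per site of a connected graph. These include MPSs and Projected Entangled Pair States\cite{PEPS} in any dimension. The \textit{infidelity} of a vector $g\neq0$ is $1-|\braket{\psi}{g}|^2/\|g\|^2$, the squared distance from $\psi$ to the line spanned by $g$.

\medskip\noindent\textbf{Theorem 4.} \textit{Let the charges be sums of one-site operators.}

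\textit{(a) Let $k=1$. If a tensor-network state $g$ of link dimension $m$ has infidelity $\delta<1/2$, there is a conserving one of link dimension $m+1$ with infidelity at most $2\delta$.}

\textit{(b) On an open chain, let $\epsilon_i$ be the weight of $\psi$ discarded at rank $m$ on link $i$. For any $k$ there is a conserving MPS of link dimension $\lfloor\sqrt{m^2+k+1}\rfloor$ with $\|\psi-\phi\|\le\sum_i\sqrt{3\epsilon_i}$.}
\medskip

To prove (a), shift $\hat Q$ so that $\expect{\psi}{\hat Q}{\psi}=0$, and let $q_-\le0\le q_+$ be its extreme eigenvalues. The projectors on the two extreme eigenspaces are products of one-site projectors. If $q_+$ or $q_-$ vanishes, $\psi$ lies in that eigenspace, and it suffices to project $g$ on it. Assume then $q_-<0<q_+$.

Let $g_\lambda$ be the orthogonal projection of $\psi$ on the line spanned by $e^{\lambda\hat Q}g$, and put $h_\lambda=\psi-g_\lambda$. For finite real $\lambda$ the vector $g_\lambda$ has link dimension $m$. As $\lambda\to\pm\infty$ the line converges to one spanned by an eigenvector of $\hat Q$. Let $\mu\in[-\infty,\infty]$ minimize $\|h_\mu\|$, with the choice $\mu=0$ if the minimum is $\sqrt\delta$.

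We have $\re\expect{h_\mu}{\hat Q}{g_\mu}=0$. For finite $\mu$ this is the stationarity of $\|\psi-e^{t\hat Q}g_\mu\|^2$ at $t=0$. For infinite $\mu$ it holds because $\hat Qg_\mu$ is a multiple of $g_\mu$. Hence $-\expect{g_\mu}{\hat Q}{g_\mu}=\expect{h_\mu}{\hat Q}{h_\mu}$, and there is a finite $\lambda$ with
\begin{equation}
\|h_\lambda\|^2\le\delta,\qquad\delta q_-\le-\expect{g_\lambda}{\hat Q}{g_\lambda}\le\delta q_+ .
\end{equation}
Indeed, if $\mu$ is infinite then all three inequalities are strict at $\mu$, and we use continuity.

We can thus choose a multiple $J$ of a product eigenvector, with eigenvalue $q_+$ or $q_-$, such that $\|J\|^2\le\delta$ and $\expect{J}{\hat Q}{J}=-\expect{g_\lambda}{\hat Q}{g_\lambda}$. Fix its phase so that $\re\braket{g_\lambda}{J}=0$, and then its sign so that $\re\braket{h_\lambda}{J}\ge0$. The vector $g_\lambda+J$ has link dimension $m+1$ and zero mean charge. Its squared distance from $\psi$ is $\|h_\lambda-J\|^2\le2\delta<1$. It is therefore nonzero, and normalizing it proves (a).

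The extra unit of link dimension cannot be removed in general. The state (\ref{eq:cat}) has a product approximation with infidelity $\epsilon$. By the inequality of arithmetic and geometric means, its overlap with any product state that has $\langle\hat N\rangle=\epsilon L$ is at most $(1-\epsilon)^{(L+1)/2}+\epsilon^{(L+1)/2}$, which vanishes as $L\to\infty$. The factor $2$ is optimal too, by the example of Theorem 2(c) with $p\to\infty$ and then $\epsilon\to0$.

To prove (b), apply Theorem 1(a) to the links $j=1,\dots,L-1$ in turn. Before step $j$, let $\eta_i$ be the discarded weights of the current state. Let $\hat P_i$ project on its (at most $m$) leading right Schmidt vectors at link $i$. We add one more charge, which acts only to the right of link $j$:
\begin{equation}
\hat Q_{k+1}=\sum_{i>j,\ \eta_i>0}\eta_i^{-1/2}(1-\hat P_i).
\end{equation}
Its expectation value is $\sum_{i>j}\sqrt{\eta_i}$. After the step, the new weights obey $\eta_i'\le\langle1-\hat P_i\rangle$, and $\eta_i'=0$ whenever $\eta_i=0$ because ranks do not grow. With sums restricted to $i>j$ and $\eta_i>0$, the Cauchy--Schwarz inequality gives
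\begin{equation}
\Big(\sum\sqrt{\eta_i'}\Big)^2\le\Big(\sum\frac{\eta_i'}{\sqrt{\eta_i}}\Big)\Big(\sum\sqrt{\eta_i}\Big)\le\Big(\sum\sqrt{\eta_i}\Big)^2 .
\end{equation}
Step $j$ moves the state by at most $\sqrt{3\eta_j}$. The distance already travelled, plus the sum of $\sqrt{3\eta_i}$ over the remaining links, therefore never increases. Its initial value is $\sum_i\sqrt{3\epsilon_i}$, which proves (b).

\section{Conclusions}\label{conclusions}
We have shown that exact conservation of up to $2m$ additive charges requires no increase of the link dimension $m$ and costs at most a factor $3$ in the squared truncation error. Both numbers are optimal, and for $k$ charges the required dimension is exactly $\lfloor\sqrt{m^2+k}\rfloor$. The resulting TDMRG step is defined for every state and time step, in one dimension for MPSs and in any dimension for the GVW. We have also proved that the iteration of Ref.~\onlinecite{PDV} converges for small time steps, uniformly up to the Mott limit.

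All results are analytical and assume exact arithmetic; the algorithm has not been tested numerically. Theorem 4(a) is an existence statement and does not address the cost of contracting a network in higher dimensions. Two questions remain open. One is whether commuting charges allow a smaller link dimension than general ones. The other is whether the bound in Theorem 4(b) can be improved to a multiple of $(\sum_i\epsilon_i)^{1/2}$, as holds without constraints.\cite{VerstraeteCirac}

\end{document}
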